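\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{exmp}{Example}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\downarrow}
\newcommand{\inc}{\triangleleft}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[The Wigner--Chow dichotomy]
{Automorphisms of invariant graphs on compact symmetric spaces: the Wigner--Chow dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an irreducible symmetric space of compact type, for example a complex Grassmannian.
Consider any non-trivial graph on $M$ which is invariant under the connected isometry group and is semialgebraic or, more generally, definable in an o-minimal structure.
We prove that, once twin vertices are identified, there are only two possibilities.
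Either every automorphism of the graph is an isometry, as in the theorems of Wigner and Uhlhorn, or $M$ covers a flag manifold of a non-compact group which preserves the graph, as in Chow's theorem.
No regularity of automorphisms is assumed.
For spaces of adjoint type the same holds for relations of any arity.
In particular, a bijection of $M$ which preserves in both directions one positive distance smaller than the diameter is an isometry, unless $M$ is a sphere and the distance is half of the diameter.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems recover a transformation group of a Grassmannian from a single graph, and their answers are different.
In Chow's theorem \cite{Chow} the relation is adjacency and the automorphisms come from semi-linear maps. They form a non-compact group and, over the complex field, need not be continuous.
In Uhlhorn's version of Wigner's theorem \cite{U} the relation is orthogonality of lines and the automorphisms come from unitary and anti-unitary operators, i.e. they are isometries.

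The first theorem has an analogue for symmetric $R$-spaces \cite{T}.
The second was extended to orthogonality of $k$-dimensional subspaces \cite{Gy,S} and, by Pankov, Petelczyc and \.Zynel \cite{PPZ}, to ortho-adjacency.
The case of an arbitrary fixed angle between lines was settled in the series of papers \cite{LPS,G,GM}.
It is a compact counterpart of the Beckman--Quarles theorem \cite{BQ}, as is the result of Mainkar and Schmidt \cite{MS} on one small distance in a two-point homogeneous space.
Each of these relations was handled by means of its own geometric configurations.

Behind these results there is a general question: which invariant relations force a bijection to be an isometry?
Our main result (Theorem \ref{main}) answers it for all tame binary relations on all irreducible symmetric spaces of compact type.
Apart from trivial relations and twin vertices, the relations of Chow's type are the only ones which do not.
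On a space of adjoint type the relation can have any arity (Theorem \ref{arity}).
As applications, we determine the preservers of one orbit of pairs and of one distance, in any rank (Corollaries \ref{orbit} and \ref{distance}).
Infinite-dimensional spaces and non-bijective maps are not considered.

Instead of looking for a particular configuration, we study all sets which can be defined from the relation by first-order formulas.
If one of them has both interior and exterior points, we recover the topology and then the real field (Section 4).
Otherwise, the definable sets behave like algebraic varieties (Section 5), and we recover a complex structure (Section 6).

The second half uses ideas from work on Zilber's trichotomy.
Detecting frontier points by counting intersections, and finding the complex numbers in a ring of Jacobian matrices, go back to \cite{HK,EHP}, where a definable group is given.
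Coherent tuples and the comparison of frontiers with ramification loci are taken from Castle \cite{C1,C2}, and very ampleness from \cite{HZ}.
The versions needed here are proved below.

\section{Main result}

Let $M$ be a connected irreducible Riemannian symmetric space of compact type and let $n=\dim M\ge2$.
Let $G$ be the identity component of its isometry group, $K_x$ the stabiliser of a point $x$, and $K_x^\circ$ the identity component of $K_x$.
We fix $o\in M$ and put $K=K_o$, $V=T_oM$.
Denote by $Z$ the group of isometries which commute with $G$.
The following facts are standard \cite{H}.
\begin{enumerate}
\item[(S1)] $K_x^\circ$ acts irreducibly on $T_xM$, and $\pi_1(M)$ is finite.
\item[(S2)] $Z$ is finite and acts freely, and $Zx$ is the fixed set of $K_x^\circ$. If $y\notin Zx$, then $K_x^\circ$ and $K_y^\circ$ generate $G$. Every $G$-invariant equivalence relation other than $M^2$ is the orbit relation of a subgroup $Z'\subset Z$, and $M/Z'$ is a space of the same kind.
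\item[(S3)] If $M$ has a $G$-invariant almost complex structure, then it is a simply connected Hermitian symmetric space, and $G^{\mathbb C}$ acts on it holomorphically.
\end{enumerate}
The space is of \emph{adjoint type} if $Z$ is trivial.
For the Grassmannian ${\mathcal G}_k(H)$ of a finite-dimensional complex Hilbert space this holds unless $\dim H=2k$. In the latter case, $Z$ is generated by $X\mapsto X^\perp$.

We realise $M$ as an orbit in a linear representation of $G$ and fix an o-minimal expansion of the real field \cite{D}.
Sets and maps definable in it will be called \emph{tame}.
The reader may take the semialgebraic or the globally subanalytic sets.
A relation $R\subset M^m$ is \emph{invariant} if it is $G$-invariant.
An \emph{automorphism} of $R$ is any bijection of $M$ preserving $R$ in both directions.

Put $\Delta=\{(x,\zeta x):x\in M,\ \zeta\in Z\}$.
A tame invariant binary relation $R$ is \emph{non-trivial} if $R\setminus\Delta$ is neither empty nor equal to $M^2\setminus\Delta$.
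In this case, call two points \emph{twins} if their sets of out-neighbours differ by a finite set, and so do their sets of in-neighbours.
The set of out-neighbours of $o$ is infinite and co-infinite. Its boundary is infinite and nowhere dense, and hence is not $G$-invariant up to finite sets.
So not all points are twins, and the twin classes are the orbits of a subgroup $Z_R\subset Z$.
We say that $R$ is \emph{reduced} if $Z_R$ is trivial.

A finite $K_x^\circ$-invariant set lies in $Zx$. Therefore, outside $\Delta$ the relation $R$ is the preimage of its image $R'$ on $M/Z_R$.
The relation $R'$ is non-trivial and reduced, and every automorphism of $R$ induces an automorphism of $R'$.
Thus it suffices to consider reduced relations.

By a \emph{Chow group} we mean a connected non-compact Lie group of diffeomorphisms of $M$ which contains $G$.

\begin{theorem}[Nagano \cite{N}]\label{nagano}
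A Chow group $L$ is semisimple, and $M$ is an $L$-equivariant finite cover of a symmetric $R$-space $L/P$, where $P$ is a parabolic subgroup.
\end{theorem}

These groups are classified in \cite{N}.
Many spaces, for example the compact groups $G_2$ and $E_8$, have none.
If $\dim H\ge3$ and $(\dim H,k)\ne(4,2)$, then the only Chow group of ${\mathcal G}_k(H)$ is ${\rm PSL}(H)$.

\begin{theorem}\label{main}
Let $R$ be a non-trivial reduced tame invariant binary relation on $M$. Then precisely one of the following holds:
\begin{enumerate}
\item[{\rm(W)}] every automorphism of $R$ is an isometry;
\item[{\rm(C)}] $R$ is invariant under a Chow group.
\end{enumerate}
Moreover, the automorphisms of $R$ form a Lie group acting smoothly on $M$, unless $M$ is Hermitian and $R$ is $G^{\mathbb C}$-invariant.
\end{theorem}

\begin{theorem}\label{arity}
If $M$ is of adjoint type, then the same conclusions hold for every tame invariant relation $R\subset M^m$ which is not preserved by all bijections of $M$.
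\end{theorem}

The following consequences are proved in Section 7.

\begin{cor}\label{orbit}
Let $R$ be a tame invariant binary relation such that $R\setminus\Delta$ is closed and non-empty, for example the $G$-orbit of a pair outside $\Delta$.
Then every automorphism of $R$ induces an isometry of $M/Z_R$.
\end{cor}

\begin{cor}\label{distance}
Let $0<r<\operatorname{diam}M$.
Every bijection of $M$ preserving the distance $r$ in both directions is an isometry, unless $M$ is a sphere and $2r=\operatorname{diam}M$.
\end{cor}

\begin{cor}\label{grass}
Let $3\le\dim H<\infty$ and $(\dim H,k)\ne(4,2)$.
Let $R$ be a non-trivial relation on ${\mathcal G}_k(H)$ given by a tame condition on principal angles which is not a condition on $\dim(X\cap Y)$ alone.
Then for every automorphism $f$ of $R$ there is a unitary or anti-unitary operator $U$ with the following property.
If $\dim H\ne2k$, then $f(X)=U(X)$ for all $X$.
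If $\dim H=2k$, then $f(X)$ is $U(X)$ or $U(X)^\perp$, and for reduced $R$ the choice does not depend on $X$.
\end{cor}

\begin{exmp}{\rm
For $\dim H=2k=4$, ortho-adjacency is a single orbit with $Z_R=Z$.
By Corollary \ref{orbit}, each of its automorphisms satisfies $f(X)\in\{U(X),U(X)^\perp\}$ for a unitary or anti-unitary $U$, as conjectured in \cite[Example 1]{PPZ}.
This special case can also be deduced from \cite{S}, by identifying ${\mathcal G}_2(H)/Z$ with the space of planes in $\mathbb R^6$.
}\end{exmp}

\section{Invariant structures}

\subsection{Some elementary properties}
An \emph{invariant structure} is a first-order structure $\cN$ on $M$ whose basic relations are tame and invariant. Thus $G$ acts by automorphisms of $\cN$.
From now on, the word \emph{definable}, types and the algebraic closure $\acl$ refer to $\cN$. Parameters are allowed unless we write $\emptyset$-definable.
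The fibres of $X\subset P\times Q$ are denoted by $X_p\subset Q$ and $X^q\subset P$.
Finite fibres have bounded size, so finiteness is $\emptyset$-definable in families.
``Almost all'' means outside a subset of smaller dimension.

We also work in a sufficiently saturated elementary extension of the o-minimal structure, with all reals named, and transfer first-order statements in both directions.
Parameter sets $A,B$ are small sets of points of $M$ in this extension.
We write $\dim(a/A)$ for the o-minimal dimension of a tuple, and \emph{generic} always refers to this dimension.
The \emph{locus} of $a$ over $A$ is the germ at $a$ of a $C^3$ manifold of dimension $\dim(a/A)$ which is tame over $A$.
The locus of $(a,b)$ submerses onto the locus of $b$, and the fibre is the locus of $a$ over $Ab$.

Suppose that dimension is $\emptyset$-definable in families.
Let $\delta(a/A)$ be the least dimension of an $A$-definable set containing $a$. Then
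$$\delta(a/A)\ge\dim(a/A),\qquad \delta(a,b/A)=\delta(a/Ab)+\delta(b/A),$$
and $\delta(a/A)=0$ if and only if $a\in\acl(A)$.
The tuple $a$ is \emph{coherent} over $A$ if $\delta(a/A)=\dim(a/A)$.
By additivity, $(a,b)$ is coherent over $A$ if and only if $b$ is coherent over $A$ and $a$ is coherent over $Ab$.

Besides the basic facts of o-minimality \cite{D} and stability theory \cite{P2}, we use the following results.
\begin{enumerate}
\item[(E1)] Any $p$ members of a fixed tame family cut a fixed tame set of dimension $d$ into $O(p^d)$ Boolean atoms \cite{A}.
\item[(E2)] Let $a$ be a point of a saturated o-minimal structure. Suppose that near $(a,a)$ the structure defines a continuous function which is strictly monotone in each variable. Then either it defines a real closed field on an interval around $a$, or it induces the structure of an ordered vector space on a convex neighbourhood of $a$ \cite{PS}. In the second case, the functions defined there are piecewise affine.
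\item[(E3)] In an o-minimal expansion of a real closed field, every ordered field defined in the structure is definably isomorphic to the ground field \cite{OPP}.
\item[(E4)] A tame group is a Lie group with finitely many components. Tame subgroups are closed and tame homomorphisms are continuous \cite{P1}.
\item[(E5)] A stable structure defined in an o-minimal field on a one-dimensional set is $1$-based \cite{HOP}, i.e. the canonical base of ${\rm stp}(a/B)$ is always algebraic over $a$.
\end{enumerate}

\subsection{Hypersurfaces and curves}
Suppose that having non-empty interior is $\emptyset$-definable in families.
Let $e$ be the least codimension of a nowhere dense $\emptyset$-definable subset of a power of $M$.
The diagonal shows that $1\le e\le n$.

\begin{lemma}\label{bezout}
The following assertions hold.
\begin{enumerate}
\item[{\rm(1)}] Every non-empty $\emptyset$-definable family of nowhere dense subsets of $M^k$ has a member of codimension at least $e$.
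\item[{\rm(2)}] There are $S=M^{r-1}$ and a $\emptyset$-definable $Y\subset M\times S$ such that every $Y_x$ has codimension $e$, and $Y_x\cap Y_{x'}$ has greater codimension if $x'\notin Zx$.
\item[{\rm(3)}] If $C\subset M$ is definable and infinite, then $Y(C)=\bigcup_{x\in C}Y_x$ has non-empty interior. The least dimension of such a set $C$ is $e$. If $\dim C=e$, then $C\cap Y^s$ is finite for almost all $s$.
\end{enumerate}
We can choose $Y\subset M^r$ such that {\rm(2)} and {\rm(3)} hold also with the last coordinate in place of the first.
\end{lemma}

\begin{proof}
(1). Let $\{X_t\}$ be the family and put $W_j=\bigcup_t(X_t)^j\subset M^{kj}$.
For large $j$ this set is nowhere dense, by a dimension count. Take the least such $j\ge1$.
Then $W_{j-1}$ has interior, and every fibre of $W_j\to W_{j-1}$ contains some $X_t$.
If all $X_t$ had codimension less than $e$, then so would $W_j$.

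(2). Take a $\emptyset$-definable $Y\subset M^r$ of codimension $e$ with $r$ minimal. Since $G$ is transitive, $r\ge2$.
The set of $s$ for which $Y^s$ has interior is nowhere dense, so its codimension is greater than $e$.
We remove from $Y$ the part over this set, and do the same for the last coordinate.
Now all $Y^s$ are nowhere dense. By transitivity, all $Y_x$ have codimension $e$.

Suppose that $Y_x\cap Y_{x'}$ has codimension $e$ and $x'\notin Zx$.
Near some point $s$, both sets coincide with one submanifold.
The vector fields of $K_x^\circ$ and $K_{x'}^\circ$ are tangent to it. By (S2), so are all vector fields of $G$.
Hence $gs\in Y_x$, i.e. $g^{-1}x\in Y^s$, for all $g$ near the identity. This is impossible.

(3). By (2), $Y(C)$ contains uncountably many sets of codimension $e$ whose pairwise intersections are of smaller dimension. So its codimension is less than $e$.
Suppose that it is nowhere dense, and include $C$ in a $\emptyset$-definable family $\{C_t\}$.
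The nowhere dense sets $Y(C_t)$ with infinite $C_t$ then contradict (1).

Let $C$ have the least possible dimension $d$, and put $I=Y\cap(C\times S)$. Then $\dim I=d+\dim S-e$.
Each $C\cap Y^s$ is finite or $d$-dimensional.
If the fibres of the second kind formed a part of $I$ of full dimension, then $I$ would contain a product of an infinite subset of $C$ and a subset of $S$ of codimension $e$, contrary to (2).
So almost all fibres are finite and $\dim I=\dim Y(C)=\dim S$. Thus $d=e$.
\end{proof}

Fix a definable $C\subset M$ of dimension $e$. For $c=(g,p)\in G\times M^{r-2}$ put
$$\varphi_c(x)=\{w\in gC:(x,p,w)\in Y\}$$
if this set is finite, and $\varphi_c(x)=\emptyset$ otherwise.
We regard $c$ as a tuple from $M$ by identifying $g$ with $gb$, where $b$ is a real tuple which has trivial stabiliser and contains the parameters of $C$.
\begin{enumerate}
\item[(F1)] For every $x$, the set of $c$ with $\varphi_c(x)\ne\emptyset$ has interior.
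\item[(F2)] If $x'\notin Zx$, then $\varphi_c(x)\cap\varphi_c(x')=\emptyset$ for almost all $c$.
\end{enumerate}
Indeed, $\varphi_{(g,p)}(x)=g\varphi_{(1,g^{-1}p)}(g^{-1}x)$, so (F1) follows from Lemma \ref{bezout}(3) for the last coordinate.
The triples $(g,p,w)$ with $(p,w)\in Y_x\cap Y_{x'}$ and $w\in gC$ form a set of dimension less than
$$(\dim S-e)+(\dim G-n+e)=\dim(G\times M^{r-2}),$$
which gives (F2).

\subsection{Local addition and multiplication}
In this subsection we assume the following.
\begin{enumerate}
\item[(H1)] Dimension is $\emptyset$-definable in families, and the dimensions of all non-empty definable sets are multiples of $e$. We put $N=n/e$.
\item[(H2)] Either $N\ge2$, or over some parameter set there are three points such that any two form a generic pair in $M^2$ and the third is algebraic over them.
\end{enumerate}
Consider germs of tame $C^3$ maps between submanifolds of powers of $M$.
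Such a germ is \emph{admissible} if its graph is contained in a definable relation which assigns finitely many values to each argument.
Constants and projections are admissible, and so are tuples and compositions of admissible germs.
An \emph{admissible isomorphism} is an admissible germ with an admissible inverse.
If $b\in\acl(Aa)$, then the locus of $(a,b)$ over $A$ is the graph of an admissible germ.

\begin{lemma}\label{add}
There are a germ of a manifold $(C,0)$, open in a definable set of dimension $e$, an admissible isomorphism $(M,o)\cong(C,0)^N$, and admissible operations $\oplus,\ominus$ on $(C,0)$ such that
$$x\oplus0=x=0\oplus x,\qquad(x\ominus y)\oplus y=x.$$
All germs $(M,x)$ are admissibly isomorphic.
\end{lemma}

\begin{proof}
Let $N\ge2$. Take a generic $x\in M$, a tuple $\bar c=(c_1,\dots,c_{N+1})$ generic over $x$, and $w_i\in\varphi_{c_i}(x)$. This is possible by (F1).
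The tuple $(x,w_1,\dots,w_{N+1})$ is coherent over $\bar c$.

Let $B$ consist of all $c_j$ with $j\ne i$ and of fewer than $N$ points $w_j$ with $j\ne i$. Then $\dim(x/B)>0$.
Suppose that $w_i\in\acl(Bc_i)$, and take an independent copy $x'$ of $x$ over $Bc_i$ in the o-minimal structure.
Then $x'\notin Zx$, the tuple $c_i$ is generic over $(x,x')$, and $w_i\in\varphi_{c_i}(x')$. This contradicts (F2).
Hence $\delta(w_i/Bc_i)=e$.

It follows that any $N$ of the $w_i$ have dimension $n$ over $\bar c$ and are interalgebraic with $x$ over $\bar c$.
So $(M,x)$ is admissibly isomorphic to the product of $N$ of the germs $(g_iC,w_i)$.
Fixing all but two of the $w_i$, we see that these germs are admissibly isomorphic to each other.
Fixing all but three, we get a relation $w_3=F(w_1,w_2)$ which can be solved admissibly for each variable.
For $N=1$ such a relation, with $C=M$, is provided by (H2).

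Identify the three germs by the isomorphisms $F(\cdot,w_2)$ and $F(w_1,\cdot)$.
Then $F$ becomes $\oplus$, and its solution for the first variable becomes $\ominus$.
The existence of parameters with these properties is a first-order statement, so it holds over the reals. We move the base point to $o$ by $G$.

Extend $\oplus,\ominus$ to $(M,o)$ coordinatewise.
For $x$ near $o$, the map $y\mapsto y\oplus x$ is an admissible isomorphism $(M,o)\to(M,x)$.
By homogeneity, all isomorphism classes are open, and $M$ is connected.
\end{proof}

\begin{lemma}\label{mult}
There is an admissible $h:(M,o)^2\to(M,o)$ with $h(t,o)=h(o,y)=o$ whose mixed derivative $\beta=\partial_t\partial_yh(o,o):V\times V\to V$ is non-zero.
\end{lemma}

\begin{proof}
Suppose that $\partial_yh(t,o)$ is locally constant in $t\in M$ for every admissible $h$ satisfying $h(t,o)=o$.
Given $x_0\in M$, take an admissible isomorphism $\tau:(M,o)\to(M,x_0)$ and put $\tau_x(y)=\tau(y\oplus\tau^{-1}x)$.
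The differentials $d\tau_x:V\to T_xM$ form a frame near $x_0$.
If $\sigma$ is admissible and $\sigma(x,o)=x$, then our assumption applies to $\tau_x^{-1}\sigma(x,y)$. So $\partial_y\sigma(x,o)$ has constant coefficients in this frame.

Therefore the frames define a flat connection on $M$ for which all such $\partial_y\sigma(x,o)$ are parallel.
Put $\mu(u,v)=\tau(u\oplus v)$.
Then $\partial_u\mu$ is parallel along $u=o$, and $\partial_v\mu$ is parallel along $v=o$. Hence the torsion vanishes at $x_0$.
A flat torsion-free connection gives a local diffeomorphism of the compact universal cover of $M$ into $\mathbb R^n$, which is impossible.

So, for some $h$ the derivative of $t\mapsto\partial_yh(t,o)$ is non-zero at some point.
By Lemma \ref{add}, we can assume that this point is $o$. It remains to replace $h(t,y)$ by $h(t,y)\ominus h(o,y)$.
\end{proof}

Suppose that $e=1$. Restricting $h$ to suitable coordinates, we get $h_0:(C,0)^2\to(C,0)$ with the same properties. Put $q(t,u,x)=h_0(t,x)\oplus u$. Then
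\begin{equation}\label{slope}
(t,u,x)\mapsto\bigl(x,\ q(t,u,x),\ \partial_xq(t,u,x)\bigr)\quad\text{is a local diffeomorphism,}
\end{equation}
since its Jacobian matrix at the origin is triangular with non-zero diagonal in the order $x,u,t$.

\section{A characterisation of the topology in terms of the relation}

Let $R$ be as in Theorem \ref{main} or Theorem \ref{arity}, and let $\Gamma$ be its automorphism group.
A set is \emph{fat} if both it and its complement have non-empty interior.
In this section, we suppose that some fat subset of $M$ is definable in $(M,R)$.
As the basic relations of $\cN$ we take all tame $\Gamma$-invariant relations.
Elements of $\Gamma$ send definable sets to definable sets.

\begin{lemma}\label{diminv}
If $X\subset M^m$ is definable and $f\in\Gamma$, then $\dim f(X)=\dim X$. Consequently, dimension is $\emptyset$-definable in families.
\end{lemma}

\begin{proof}
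Let $D\subset M$ be fat and definable. Since $M$ is connected, there is a piece of a $C^2$ hypersurface with $D$ on one side and its complement on the other.
Let $d=\dim X$, and let $x$ be a point near which $X$ is a $d$-dimensional manifold.
By (S1), the conormals of the translates of our hypersurface through $x_i$ span $T^*_{x_i}M$.
So there are $d$ sets of the form $\{y\in M^m:y_i\in gD\}$ whose boundaries have independent conormals on $X$ at $x$.

Moving each of them slightly along a one-parameter subgroup transversal to its boundary, we obtain a grid: for every $p$, some $dp$ sets of this form cut $X$ into at least $p^d$ atoms.
Their images under $f$ belong to one tame family and cut $f(X)$ in the same way.
By (E1), $\dim f(X)\ge d$. Now apply this to $f^{-1}$.
\end{proof}

\begin{lemma}\label{cont}
There is a subgroup $Z'\subset Z$ whose orbits are permuted by $\Gamma$ and such that:
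\begin{enumerate}
\item[{\rm(1)}] every definable subset of $M$ is $Z'$-invariant up to a nowhere dense set;
\item[{\rm(2)}] every point of $M'=M/Z'$ has arbitrarily small neighbourhoods which are images of definable sets;
\item[{\rm(3)}] $\Gamma$ acts on $M'$ by homeomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, a family is a non-empty $\emptyset$-definable family $\{D_a\}_{a\in T}$ of subsets of $M$.
For every $x$ we have $x\notin\partial D_a$ for almost all $a$. Indeed, the pairs $(a,x)$ with $x\in\partial D_a$ form a $G$-invariant set of dimension less than $\dim T+n$.

Write $x\approx y$ if, in every family, almost no $D_a$ separates $x$ from $y$.
By Lemma \ref{diminv}, this equivalence relation is $\Gamma$-invariant, and there is a family consisting of fat sets.
Counting dimensions, we find a pair of points which is separated by a full-dimensional set of its members.
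So, by (S2), $\approx$ is the orbit relation of a subgroup $Z'$.
If (1) failed, there would be a family each of whose members splits the orbit $Z'x$ for an open set of points $x$. The same count would contradict the definition of $\approx$.

In every family, almost all $D_a$ which contain $x$ contain $Z'x$ in their interior.
Let $F$ be a closed set disjoint from $Z'x$.
For each $y\in F$ there are a family and a neighbourhood $U$ of $y$ such that $x\in D_a$ and $D_a\cap U=\emptyset$ for a full-dimensional set of $a$.
Cover $F$ by finitely many such $U$, and intersect the members of the corresponding families with independent parameters.
We get one family such that $x\in D_a$ and $D_a\cap F=\emptyset$ for a full-dimensional set of $a$. This gives (2).

It also shows that the closure of a definable set $X$ meets $Z'x$ if and only if, in every family, almost no $a$ satisfies $x\in D_a$ and $D_a\cap X=\emptyset$.
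This condition is $\Gamma$-invariant. So $\Gamma$ preserves closures, and hence interiors, of images of definable sets in $M'$. Now (3) follows from (2).
\end{proof}

Consider on $M'$ the structure formed by all tame $\Gamma$-invariant relations. Preimages of its definable sets are definable in $M$.

\begin{lemma}\label{chart}
There are a non-empty $\emptyset$-definable set $T$ and a tame family of injections $\chi_b:M'\to\mathbb R^{n+1}$, $b\in T$, such that
\begin{equation}\label{equiv}
\chi_{f(b)}\circ f=\chi_b\quad\text{for all }f\in\Gamma,\ b\in T.
\end{equation}
Every tame subset of a power of $M'$ is definable.
\end{lemma}

\begin{proof}
We work on $M'$. Since $\Gamma$ acts by homeomorphisms, dimension, closure, interior and the relation of lying in the same connected component are $\emptyset$-definable in families.
Boundaries of fat sets have codimension one, so $e=1$ by Lemma \ref{bezout}(1). Thus (H1) and (H2) hold.

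An admissible germ $F$ on a power of $M'$ is definable.
Indeed, take a small definable open neighbourhood $U$ and a definable finite-valued relation $W$ containing the graph.
The points of $U$ near which $W$ is a disjoint union of continuous graphs form a dense open definable set.
Over this set the graph of $F$ is a union of components of $W$, and over $U$ it is the closure of that union.

Consequently, a small open arc $I\subset C$ around $0$ is definable together with the restrictions of $\oplus$ and $q$. So is its order, by means of connected components.
They form an o-minimal structure on $I$, to which we apply (E2) at the point $0$.
If $q$ were affine on an open set, then the graphs of $q(t,u,\cdot)$ would there be pairwise equal or disjoint, contrary to \eqref{slope}.
Hence an ordered field is definable on an open subarc $J$.

The set $J^n$ is identified with an open subset of $M'$, and finitely many translates of this subset cover $M'$.
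This gives a definable injection of $M'$ into a finite disjoint union of $n$-th powers of ordered fields.
Let $T$ be the set of all parameters for which the same formulas define ordered fields and such an injection.
By (E3) and compactness, these fields are isomorphic to $\mathbb R$ by a tame family of isomorphisms. We obtain $\chi_b$, with the last coordinate numbering the fields.
Since $\mathbb R$ has no non-trivial automorphisms, \eqref{equiv} holds.

Finally, let $X$ be tame and $b\in T$. The set $\{(b',x):\chi_{b'}(x)\in\chi_b(X)\}$ is tame and $\Gamma$-invariant, and its fibre over $b$ is $X$.
\end{proof}

\begin{lemma}\label{cover}
The group $Z'$ is trivial.
\end{lemma}

\begin{proof}
We can assume that $R$ is binary and reduced.
Let $y\notin Zx$. Let $Q$ be the $0$--$1$ matrix indexed by $Z'$ with $Q_{\zeta\zeta'}=1$ if and only if $(\zeta x,\zeta'y)\in R$.
By (S2), for some $m$ the set $(K_x^\circ K_y^\circ)^mx$ contains a tame open set $U$ with pairwise disjoint $Z'$-translates.
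Write $p\in U$ as $k_1l_1\cdots k_ml_mx$, where $k_i\in K_x^\circ$ and $l_i\in K_y^\circ$ depend tamely on $p$. Put
$$x_i=k_1l_1\cdots k_il_ix,\qquad y_i=k_1l_1\cdots k_iy.$$
Then $x_0=x$, $x_m=p$, and all pairs $(x_{i-1},y_i)$, $(x_i,y_i)$ are $G$-translates of $(x,y)$.

By Lemma \ref{chart}, the projection of the walk $x_0,y_1,x_1,\dots,x_m$ to $M'$ is a definable function of the projection of $p$.
Fix $\zeta_0\in Z'$. Assign to $\zeta p$ the number of lifts of the projected walk which go from $\zeta_0x$ to $\zeta p$ and in which all the above pairs belong to $R$.
This is a definable function on $Z'U$. Its value on $\zeta U$ is the $(\zeta_0,\zeta)$-entry of $(QQ^t)^m$.
By Lemma \ref{cont}(1), this entry does not depend on $\zeta$.

So $(QQ^t)^m$, and hence $Q^t$, annihilates all vectors with zero sum. This means that the rows of $Q$ are equal.
The same holds for the reverse relation. Therefore $Z'\subset Z_R$.
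\end{proof}

\begin{prop}\label{fatcase}
If a fat set is definable in $(M,R)$, then $\Gamma$ is a Lie group acting smoothly on $M$, and {\rm(W)} or {\rm(C)} holds.
\end{prop}

\begin{proof}
We have $M'=M$. Fix $b\in T$.
By \eqref{equiv}, the map $f\mapsto f(b)$ identifies $\Gamma$ with the set of $b'\in T$ for which $\chi_{b'}^{-1}\chi_b$ is an automorphism of $R$ sending $b$ to $b'$.
So $\Gamma$ and its action are tame.
By (E4), $\Gamma$ is a Lie group with finitely many components, and $G/K\to\Gamma/\Gamma_o$ is a diffeomorphism.
If $\Gamma$ is non-compact, then its identity component is a Chow group.
If $\Gamma$ is compact, then it preserves a Riemannian metric, which is a multiple of the given one by (S1).
\end{proof}

\section{Frontiers of definable sets}

In this section and the next, we suppose that no fat subset of $M$ is definable in $(M,R)$.
As the basic relations of $\cN$ we take all $G$-invariant relations which are definable in $(M,R)$ with parameters.

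By (S2), there is a subgroup $Z'\subset Z$ such that $\acl(x)=Z'x$ for all $x$.
We replace $M$ by $M/Z'$, equipped with all invariant relations whose preimages are definable.
There is still no fat definable set, all invariant definable sets are $\emptyset$-definable, and
\begin{equation}\label{acl}
\acl(x)=\{x\}\quad\text{for all }x\in M.
\end{equation}
The quotient will turn out to be simply connected, so that $Z'$ is in fact trivial.

\subsection{Rank}

\begin{lemma}\label{rank}
No definable subset of $M^m$ is fat. The conditions {\rm(H1)} and {\rm(H2)} hold, and the Morley rank of a non-empty definable set $X$ is $(\dim X)/e$.
\end{lemma}

\begin{proof}
Among independent generic points, at most $\dim(a)$ can fail to be generic over a tuple $a$.
So, for every definable family of subsets of $M$ there is a finite set such that a member has interior if and only if it contains the majority of this set.
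By induction on $m$, using fibres, no definable subset of $M^m$ is fat, and the same test applies in $M^m$.
Having interior is an invariant condition, hence it is $\emptyset$-definable in families, and Subsection 3.2 applies.
Now (F1) holds for almost all $c$.

Take independent generic $c_1,\dots,c_{2n+1}$. One of them is generic over any given pair of points.
By (F1) and (F2), every fibre of the map $x\mapsto(\varphi_{c_i}(x))_i$ lies in a $Z$-orbit. The same then holds for suitable real $c_i$.
So, over fixed parameters, every point is interalgebraic with a tuple from $C'=\bigcup g_iC$.

Every definable subset of $C'$ is finite or $e$-dimensional.
By induction on $m$, dimension is definable and divisible by $e$ for subsets of $(C')^m$. Hence the same is true in $M^m$, and invariance gives (H1).
By Lemma \ref{bezout}(3), almost every $Y^s$ meets a given infinite definable subset of $C'$, and it meets $C'$ in a bounded number of points.
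This bounds the number of disjoint infinite definable subsets of $C'$.
So $C'$ has Morley rank one, and the formula for the rank follows.

In the setting of Theorem \ref{main}, the image of the set of out-neighbours of a point, or of its complement, is infinite, definable and nowhere dense. So $e<n$.
In the setting of Theorem \ref{arity}, suppose that $e=n$. Then $M$ is strongly minimal.
If all tuples of distinct points were independent, then all bijections would preserve $R$.
So there is a minimal dependent set, and by \eqref{acl} it has at least three points.
Take all but three of them as parameters. A coherent realisation of the type of the remaining triple (see below) gives (H2).
\end{proof}

A type over $A$ is the only type of maximal rank in some $A$-definable set. A generic point of this set is a coherent realisation of the type.
Types over $\emptyset$ are stationary, because $G$ is connected and so fixes the classes of every $\emptyset$-definable equivalence relation with finitely many classes.
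All points of $M$ have the same type over $\emptyset$.
We write $a\ind_AB$ for independence in $\cN$, i.e. for $\delta(a/AB)=\delta(a/A)$.

\subsection{Ample incidences}
An \emph{incidence} of dimension $\kappa\in e\mathbb N$ on $M^m$ is a relation $a\inc s$ between points $a\in M^m$ and tuples $s$ which is an intersection of $\emptyset$-definable relations and implies
$$\delta(s)\le\kappa,\qquad\delta(s/a)\le\kappa-e.$$
One should think of $s$ as a hypersurface through $a$.
The incidence is \emph{ample} if $\delta(s/a,a')\le\kappa-2e$ whenever $a\inc s$, $a'\inc s$ and $a'\notin\acl(a)$.
It is \emph{very ample} if this holds whenever $a'\ne a$.
For example, $Y$ is an ample incidence on $M$ of dimension $\dim S$.

\begin{lemma}\label{cut}
Let $\inc$ be ample, $a\inc s$, $a\notin\acl(B)$ and $\delta(s/Ba)=\kappa-e$.
Then $\delta(s/B)=\kappa$ and $\delta(a/Bs)=\delta(a/B)-e$.
\end{lemma}

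\begin{proof}
If $\delta(s/B)<\kappa$, then $s\ind_Ba$.
An independent copy $a'$ of $a$ over $Bs$ then satisfies $a'\notin\acl(a)$ and $\delta(s/Baa')=\kappa-e$, a contradiction.
The second equality follows by additivity.
\end{proof}

\begin{lemma}\label{ample}
For every $m$ there is a complete type $\rho_m={\rm tp}(a,u)$ with $a\in M^m$, $\delta(a)=mn$ and $\delta(u/a)=\delta(u)-e$ which is an ample incidence of dimension $\delta(u)$.
\end{lemma}

\begin{proof}
Let $h$ and $\beta$ be as in Lemma \ref{mult}.
By (S1), finitely many $K$-translates of the proper subspace $\{v:\beta(\cdot,v)=0\}$ have zero intersection.
Let $h_\lambda:(M,o)^2\to(C,0)$ be all coordinates of the corresponding conjugates of $h$. Put
$$F(t,a)=\bigoplus_{\lambda,i}h_\lambda(t_{\lambda i},a_i),$$
with any bracketing.
In local charts, for every $v\ne0$ the map $t\mapsto\partial_aF(t,a)v$ has non-zero differential. This holds at the base point, and hence for all $(t,a)$ near it.

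Let $c$ be the tuple of real parameters involved. Take a generic $(t,a)$ near the base point and put $u=(c,t,F(t,a))$.
Let $t^1,\dots,t^{mn}$ be independent copies of $t$ over $a$ in the o-minimal structure.
A non-zero vector which is tame over $a,t^1,\dots,t^i$ is not annihilated by $\partial_aF(t^{i+1},a)$, since otherwise this would hold for all $t$ near $t^{i+1}$.
So the maps $\partial_aF(t^i,a)$ have zero common kernel.
By coherence, $a$ is algebraic over the corresponding tuples $u^1,\dots,u^{mn}$.
These tuples form a Morley sequence of ${\rm stp}(u/ac)$.
In particular, $F(t,a)\notin\acl(c,t)$, which gives $\delta(u/a)=\delta(u)-e$.

Suppose that $(a',u)$ has the same type as $(a,u)$ and $\delta(u/a,a')=\delta(u)-e$.
Then $u\ind_aa'$ and $u\ind_{a'}a$.
Let $\bar u$ be a Morley sequence of ${\rm stp}(u/aa'c)$.
It is also a Morley sequence of ${\rm stp}(u/a'c)$, so $a'\in\acl(\bar u)$.
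Since $\bar u\ind_{ac}a'$ and $c\ind_aa'$, we obtain $a'\in\acl(a)$.
\end{proof}

\begin{lemma}\label{veryample}
On every $M^m$ there is a very ample incidence $\inc$, of some dimension $\kappa$, with the following properties.
\begin{enumerate}
\item[{\rm(1)}] All $s$ which occur in it and satisfy $\delta(s)=\kappa$ have the same type.
\item[{\rm(2)}] For all $a$ and $B$ there is $s$ with $a\inc s$ and $\dim(s/Ba)=\kappa-e$.
\item[{\rm(3)}] Let $a,s$ be as in {\rm(2)}, and let each coordinate of $a$ be generic in $M$. If $a^*$ is sufficiently close to $a$, then for every $B^*$ a prescribed neighbourhood of $s$ contains $s^*$ with $a^*\inc s^*$ and $\delta(s^*/B^*a^*)=\kappa-e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $(x,w)\in M^2$ with $\delta(x,w)=2n$.
Take $t=(u_1,\dots,u_N)$, where the $u_\nu$ are independent over $(x,w)$ and each $((x,w),u_\nu)$ realises $\rho_2$.
By Lemma \ref{cut}, $t\ind x$ and $w\in\acl(x,t)$. Put $\ell={\rm tp}(x,w,t)$.

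For $s=(t_1,\dots,t_m,u)$ we write $a\inc s$ if there is $w\in M^m$ such that every $(a_i,w_i,t_i)$ realises $\ell$ and $(w,u)$ realises $\rho_m$.
This is an incidence of dimension $\kappa=m\delta(t)+\delta(u)$, and (1) follows from stationarity.
If the $t_i$ are independent from each other and from $Ba$, then $\delta(w/Ba)=mn$. So $u$ can be chosen with $\delta(s/Ba)=\kappa-e$. A coherent realisation gives (2).

Suppose that $a\inc s$ and $a'\inc s$, with witnesses $w$ and $w'$, and that $\delta(s/a,a')=\kappa-e$.
Then $t_1,\dots,t_m$ and $(a,a')$ are independent, and $u\ind_w(a,a',t_1,\dots,t_m)$.
In particular, $u\ind_ww'$. So $w'\in\acl(w)$, because $\rho_m$ is ample.
The triples $(t_i,w_i,w_i')$ are independent over $(a,a')$, and therefore $w'_i\in\acl(a,a',w_i)$.
Since $(t_i,w_i)\ind_{a_i}(a,a')$, we get $t_i\ind_{a_iw_i}(a'_i,w'_i)$.
Now the ampleness of $\rho_2$ gives $a'_i\in\acl(a_i,w_i)$, and hence $a_i'\in\acl(a_i)$.
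By \eqref{acl}, $a'=a$. So the incidence is very ample.

In (3), the tuples $(a_i,w_i,t_i)$ and $(w,u)$ are coherent over $\emptyset$.
The locus of the first is a graph over the product of $M$ and the locus of $t_i$.
The locus of the second submerses onto $M^m$, with fibres of dimension $\delta(u)-e$.
Choose $t_i^*$ near $t_i$ in their loci, independent and generic over $B^*a^*$. Let $w_i^*$ be the corresponding points of the graphs.
Then choose $u^*$ near $u$ in the fibre over $w^*$, generic over all these data.
The tuples $(a_i^*,w_i^*,t_i^*)$ lie in the set which determines $\ell$ and have maximal rank there, since $\delta(a_i^*)=n$. So they realise $\ell$.
It follows that $\delta(w^*)=mn$, and $(w^*,u^*)$ realises $\rho_m$ for the same reason.
\end{proof}

\subsection{The frontier inequality}

\begin{prop}\label{frontier}
If $X\subset M^m$ is $A$-definable and $z\in\overline X\setminus X$, then $\delta(z/A)<\dim X$.
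\end{prop}

\begin{proof}
Take a counterexample with $\dim X$ minimal.
Then $z$ is not in the closure of an $A$-definable subset of $X$ of smaller dimension.
By saturation, there are points $z^*\in X$ arbitrarily close to $z$ with $\delta(z^*/A)=\dim X$.
Applying a generic element of $G$, we can assume that each coordinate of $z$ is generic in $M$.
Next, we rename $z$ as $z^0$, replace $X$ by $X\times M$, and put $z=(z^0,v)$, where $v$ is generic over $Az^0$.
We still have $z\notin X$, $\delta(z/A)\ge\dim X$, and points $z^*$ as above. Write $d=\dim X=je$.

Let $\inc$ be the incidence from Lemma \ref{veryample}.
Choose $\bar s=(s_1,\dots,s_j)$ with $z\inc s_i$ and $\dim(\bar s/Az)=j(\kappa-e)$.
By Lemma \ref{cut}, $\delta(\bar s/A)=j\kappa$.
Take a $\emptyset$-definable relation $\inc'$ which contains $\inc$ and whose fibres over the points have dimension at most $\kappa-e$. Put
$$E(\bar s)=\{x\in X:x\inc's_i\text{ for all }i\}.$$
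For $x\in E(\bar s)$ we have $\delta(x,\bar s/A)\le d+j(\kappa-e)=j\kappa$, so $x\in\acl(A\bar s)$.
Hence $E(\bar s)$ is finite. Shrinking $\inc'$, we can assume that its points satisfy $x\inc s_i$ for all $i$.

We show that each $x\in E(\bar s)$ is a transversal intersection point.
Since $x\ne z$, very ampleness gives $\dim(s_i/Azx)\le\kappa-2e$. Therefore
$$j(\kappa-e)=\dim(x,\bar s/Az)\le\dim(x/Az)+\sum_i\dim(s_i/Azx)\le je+j(\kappa-2e).$$
The two ends are equal. So $x$ is generic in $X$ over $Az$, the $s_i$ are o-minimally independent over $Azx$, and $\dim(x,s_i/Az)=d+\kappa-2e$.
By Lemma \ref{cut}, $\delta(v/Az^0s_i)=n-e$. Hence
$$\dim(x,s_i/A)\ge\dim(v,x,s_i/Az^0)-(n-e)=d+\kappa-e\ge\delta(x,s_i/A).$$
Thus $(x,s_i)$ is coherent over $A$.
The locus $S_i$ of $s_i$ over $A$ is then the germ of an $A$-definable set of dimension $\kappa$.
The locus $E_i$ of $(x,s_i)$ over $A$ has codimension $e$ in $X\times S_i$, is contained in $\inc'$, and submerses onto $S_i$.

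The fibre of $E_i$ over $s_i$ has dimension $d-e=\dim(x/Azs_i)$, so it is also the locus of $x$ over $Azs_i$.
By independence, the locus of $(x,\bar s)$ over $Az$ is the fibre product over $X$ of the loci of the $(x,s_i)$ over $Az$.
Hence, if a vector $\xi$ is tangent to all $j$ fibres, then $(\xi,0)$ is tangent to this locus.
But this locus is a graph over the locus of $\bar s$, so $\xi=0$. Since $d=je$, the fibres are transversal.

By the implicit function theorem, for all $\bar s^*\in\prod S_i$ close to $\bar s$, the set $E(\bar s^*)$ has a point near each point of $E(\bar s)$.
Take $z^*\in X$ very close to $z$ with $\delta(z^*/A)=d$.
By Lemmas \ref{veryample}(3) and \ref{cut}, there is $\bar s^*$ close to $\bar s$ with $z^*\inc s_i^*$ and $\delta(\bar s^*/A)=j\kappa$.
By Lemma \ref{veryample}(1) and stationarity, $\bar s^*$ and $\bar s$ have the same type over $A$.
So $s_i^*\in S_i$ and $|E(\bar s^*)|=|E(\bar s)|$.
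However, $E(\bar s^*)$ contains the additional point $z^*$, which is near $z\notin E(\bar s)$. This is a contradiction.
\end{proof}

\section{The complex structure and proof of Theorems \ref{main} and \ref{arity}}

We keep the assumptions of Section 5.

\begin{lemma}\label{etwo}
We have $e\ge2$.
\end{lemma}

\begin{proof}
Suppose that $e=1$. Equip the one-dimensional definable set containing $(C,0)$ with a definable finite-valued relation containing the graph of $q$.
This structure is stable by Lemma \ref{rank}, and hence $1$-based by (E5).
Take a generic $(t,u,x)$ near the origin and put $y=q(t,u,x)$.
The canonical base $b$ of ${\rm stp}(x,y/t,u)$ is algebraic over $(t,u)$ and over $(x,y)$, and $y$ is algebraic over $(x,b)$.

The o-minimal structure eliminates imaginaries, and its algebraic closure equals its definable closure.
So $y=\psi_b(x)$ for a function $\psi_b$ which is tame over $b$.
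Since $x$ is generic over $(t,u)$, the functions $\psi_b$ and $q(t,u,\cdot)$ agree near $x$.
Therefore $\dim(x,y,\partial_xq)\le2$, which contradicts \eqref{slope}.
\end{proof}

\begin{lemma}\label{complex}
The space $M$ is Hermitian, and all admissible germs between powers of $M$ are holomorphic.
\end{lemma}

\begin{proof}
Let $\mathcal A_0\subset\End V$ consist of the differentials of admissible germs $(M,o)\to(M,o)$.
The operations $\oplus,\ominus$ and composition show that it is a ring.
Let $\mathcal A$ be its real span and let $\mathbb D$ be its commutant. All three are normalised by $K$.
The sum of the simple $\mathcal A$-submodules of $V$ is $K$-invariant, so it is $V$.
Hence $\mathbb D$ is semisimple and $\mathcal A=\End_{\mathbb D}V$.

Transport the action of $\mathbb D$ to each $T_xM$ by an admissible isomorphism $(M,o)\to(M,x)$.
The result does not depend on the isomorphism.
It is continuous in $x$, as the maps $\tau_x$ from the proof of Lemma \ref{mult} show.
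The differentials of all admissible germs between powers of $M$ are now $\mathbb D$-linear.

Consider $h$ and $\beta$ from Lemma \ref{mult}.
Each $\partial_yh(t,o)$ is $\mathbb D$-linear, so $\beta$ is $\mathbb D$-linear in the second argument. Similarly, it is $\mathbb D$-linear in the first.
For $\lambda,\mu\in\mathbb D$ we get
$$\lambda\mu\,\beta(v,w)=\beta(\lambda v,\mu w)=\mu\lambda\,\beta(v,w).$$
So the common kernel of all commutators in $\mathbb D$ is non-zero. It is $K$-invariant, and hence $\mathbb D$ is commutative.
A commutative semisimple real algebra has finitely many automorphisms, so $K^\circ$ commutes with $\mathbb D$.
By Schur's lemma, $\mathbb D$ is $\mathbb R$ or $\mathbb C$.

Suppose that $\mathbb D=\mathbb R$, i.e. $\mathcal A=\End V$.
The velocities at $0$ of $C^1$ curves lying in $\mathcal A_0$ form a two-sided ideal of $\mathcal A$.
It contains all $\beta(v,\cdot)$, so it is $\End V$.
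By the inverse function theorem, the additive group $\mathcal A_0$ contains a neighbourhood of $0$. Thus $\mathcal A_0=\End V$.
Composing $h$ with admissible germs in both arguments and in the value, and adding the results, we realise every bilinear map as a mixed derivative.
Restricting to the diagonal and adding a germ with a given differential, we realise every $2$-jet.

In particular, there is an admissible $\Psi:(M,o)\to(M,o)$ with the $2$-jet of the fold $(y_1^2,y_2,\dots,y_n)$.
In suitable coordinates, $\Psi=(\psi,y_2,\dots,y_n)$ with $\partial_1^2\psi>0$.
Let $W$ be an $A$-definable finite-valued relation containing its graph. Put
$$X=\{(y,y'):y\ne y'\text{ and }y,y'\in W^z\text{ for some }z\text{ such that }W^z\text{ is finite}\}.$$
Then $\dim X\le n$.
Let $p$ be generic over $A$ in the hypersurface $\partial_1\psi=0$.
Arbitrarily near $p$ there are two distinct points with the same generic image, so $(p,p)\in\overline X\setminus X$.
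But $\delta(p/A)\ge n-1$, and hence $\delta(p/A)=n$ by (H1) and Lemma \ref{etwo}.
This contradicts Proposition \ref{frontier}.

So $\mathbb D=\mathbb C$, and we have an almost complex structure $J$ on $M$.
Only $J$ and $-J$ commute with the differentials of all admissible germs.
The connected group $G$ permutes these two structures, and therefore fixes them. It remains to apply (S3).
\end{proof}

Since $M$ is simply connected, the quotient taken at the beginning of Section 5 was trivial. In particular, $R$ is $\emptyset$-definable in $\cN$.

\begin{prop}\label{thincase}
Every $\emptyset$-definable $X\subset M^m$ is $G^{\mathbb C}$-invariant.
\end{prop}

\begin{proof}
Let $a$ be a real point of $X$.
Apply Lemma \ref{cut} repeatedly to the incidence $Y$ and the coordinates of $a$.
We get a tuple $s$ in a power $P$ of $M$ such that $\delta(s)=\dim P$ and $a\in\acl(s)$.
Take a $\emptyset$-definable $I\subset P\times X$ which contains $(s,a)$ and has finite fibres over $P$. Put $l=|I_s|$.

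By Proposition \ref{frontier}, $s$ is not in the closure of any nowhere dense $\emptyset$-definable subset of $P$.
In particular, $|I_{s'}|=l$ for all $s'$ near $s$.
Let $\tilde I$ be the set of tuples $(s',x_1,\dots,x_l)$ in which the $x_i$ are distinct and exhaust $I_{s'}$.
By Proposition \ref{frontier} and compactness, its frontier lies over a nowhere dense $\emptyset$-definable subset of $P$.
So $\tilde I$ is closed over a neighbourhood of $s$.
Since $M$ is compact, the $l$ points of $I_{s'}$ vary continuously there.
Thus, near $(s,a)$, the set $I$ is the graph of a continuous map $\psi$ defined on a neighbourhood of $s$.
This is a first-order property of $s$, so we can assume that $s$ is real.

Outside a nowhere dense tame set, $\psi$ is admissible and hence holomorphic.
Being continuous, it is holomorphic everywhere by Morera's theorem.
Since $I$ is invariant, $\psi(gs)=ga$ for all $g\in G$ near the identity.
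Both sides are holomorphic in $g$, so this holds for $g\in G^{\mathbb C}$ near the identity. For such $g$ we get $ga\in X$.

The same applies to every point of $X$ and of its complement. So $\{g\in G^{\mathbb C}:ga\in X\}$ is open and closed, and $G^{\mathbb C}$ is connected.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{arity}]
If a fat set is definable in $(M,R)$, we apply Proposition \ref{fatcase}.
Otherwise, by Lemma \ref{complex} and Proposition \ref{thincase}, $M$ is Hermitian and $R$ is invariant under the Chow group $G^{\mathbb C}$.
The cases (W) and (C) exclude each other, since a connected group of isometries containing $G$ is equal to $G$.
\end{proof}

\section{Orbits, distances and principal angles}

\begin{proof}[Proof of Corollary \ref{orbit}]
The relation is non-trivial, and we can assume that it is reduced.
Suppose that it is invariant under a Chow group $L$.
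By (S2) and the hypothesis, $R\setminus\Delta$ consists of the pairs $(x,y)\in R$ such that $y$ is not isolated in $R_x$. So this closed set is $L$-invariant.

Any two points of the flag manifold $L/P$ from Theorem \ref{nagano} lie in a translate of the open Bruhat cell, and a one-parameter subgroup contracts this cell to a point.
Hence $R\setminus\Delta$ contains a pair of points with the same image in $L/P$.
Such points have the same connected stabiliser in $G$, so the pair belongs to $\Delta$.
This contradiction shows that (W) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{distance}]
The relation $R$ given by $d(x,y)=r$ is subanalytic.
Suppose that $d(o,\zeta o)=r$ for some $\zeta\in Z$.
The unit directions of the shortest geodesics from $\zeta o$ to $o$ form a $K^\circ$-invariant set. By (S1), its convex hull is a neighbourhood of zero.
The first variation formula shows that $\zeta o$ is a strict local maximum of $d(o,\cdot)$.
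Therefore $R\setminus\Delta$ is closed.

Since $r<\operatorname{diam}M$, there is a non-empty open set of unit vectors $v\in V$ for which the geodesics $\exp(tv)$ are minimal beyond $t=r$.
Shrinking it, we can assume that the points $\exp(rv)$ form a hypersurface disjoint from $Zo$. This hypersurface is orthogonal to the geodesics.
In particular, $R\setminus\Delta\ne\emptyset$. By Corollary \ref{orbit}, it remains to examine $Z_R$.

Let $1\ne\zeta\in Z_R$. All points of the hypersurface are at distance $r$ from $\zeta o$, so the shortest geodesics from $\zeta o$ also meet it orthogonally.
Hence $\exp(2rv)=\zeta o$ for our vectors $v$. By analyticity, this holds for all unit vectors.
This is impossible in a flat of dimension at least two, so $M$ has rank one.
The only rank-one spaces with non-trivial $Z$ are the spheres, and then $2r=\operatorname{diam}M$.
\end{proof}

The exception is genuine: on a sphere, interchanging two antipodal points preserves half of the diameter.

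\begin{proof}[Proof of Corollary \ref{grass}]
The only Chow group is ${\rm PSL}(H)$, and its orbits on pairs are determined by $\dim(X\cap Y)$.
So (W) holds if $R$ is reduced.
Otherwise, $\dim H=2k$ and $Z_R=Z$.
A Chow group of ${\mathcal G}_k(H)/Z$ would lift to a Chow group of ${\mathcal G}_k(H)$ commuting with $X\mapsto X^\perp$, and ${\rm PSL}(H)$ does not commute with this map.
Hence $f$ induces an isometry of the quotient, which lifts to an isometry of ${\mathcal G}_k(H)$.
Finally, the isometries of ${\mathcal G}_k(H)$ are the maps induced by unitary and anti-unitary operators and, for $\dim H=2k$, their compositions with $X\mapsto X^\perp$.
\end{proof}

\end{document}
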